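\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Theorem}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\olo}{\otimes\ldots\otimes}
\newcommand{\wlw}{\wedge\ldots\wedge}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\ttop}{\mathrm{top}}
\newcommand{\chrel}{\mathrm{ch}^{\mathrm{rel}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A short calculation of the multiplicative character}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Abstract}}
We give a short proof of Kaad's commutator formula for the Connes--Karoubi
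multiplicative character of a Loday product of exponentials. The Loday product
is represented by commuting diagonal matrices, and the relative Chern character
is read off from their logarithms. No product on relative $K$-theory is needed.

\tableofcontents

\section{Introduction}
An odd $2p$-summable Fredholm module $(F,H)$ over an algebra $A$ gives rise to a
homomorphism
\[
M_F : K_{2p}(A) \to \cc/(2\pi i)^p\zz ,
\]
the multiplicative character of A.~Connes and M.~Karoubi, \cite{ConKar}. For
$p=1$ it can be identified with the determinant invariant, \cite{KaadComp}, and
for commuting exponentials it is the trace of a commutator,
\begin{equation}\label{eq:two}
M_F([e^a]*[e^b]) = -\Tr[PaP,PbP] \in \cc/(2\pi i)\zz .
\end{equation}
Here $P=(F+1)/2$ and $*$ is the Loday product.

J.~Kaad extended \eqref{eq:two} to all $p$ in \cite{Kaad}. Suppose that $A$ is a
commutative unital Banach algebra and that the Fredholm module is continuous.
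Let $a_0,\ldots,a_{2p-1}\in M_\infty(A)$ have matrix traces $b_j=\TR(a_j)\in A$.
His theorem says that, in $\cc/(2\pi i)^p\zz$,
\begin{equation}\label{eq:main}
\begin{split}
& M_F([e^{a_0}]*\ldots*[e^{a_{2p-1}}]) \\
& \quad = (-1)^p c_p \sum_{s\in SE_{2p-1}} \sgn(s)
\Tr\big([Pb_0P,Pb_{s(1)}P]\cdots[Pb_{s(2p-2)}P,Pb_{s(2p-1)}P]\big).
\end{split}
\end{equation}
The constant is $c_p=(-1)^{p-1}\frac{(2p-1)!}{(p-1)!}$, and $SE_{2p-1}$ consists
of the permutations $s$ of $\{1,\ldots,2p-1\}$ with $s(2i)<s(2i+1)$ for
$1\le i\le p-1$. The purpose of this paper is to give a simpler proof of
\eqref{eq:main}, under the same hypotheses.

One has to lift the Loday product to relative $K$-theory and find the relative
Chern character of the lift. In \cite{Kaad} this is done by building an
$H$-group structure and a product on the space which defines relative
$K$-theory, and by comparing each of the four constituents of the relative
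Chern character with products. This is the only proof of \eqref{eq:main} that we
know of. In related work, U.~Bunke gives a topological expression for the left
hand side in the case of Dirac operators, \cite{Bunke}, and C.~Deninger and
T.~H.~Trieu calculate relative Chern characters of products by means of a module
structure on relative $K$-theory, \cite{DenTri}. We use no such structure on
relative $K$-theory, and we do not reprove the multiplicativity theorem of
\cite{Kaad}, which is of independent interest.

Our argument has three steps. In Section \ref{torus} we show that a product of
$n$ exponentials, pulled back from the sphere $S^n$ to the torus $\TT^n$, is the
class of a diagonal representation of $\zz^n$. The logarithms of the diagonal
matrices lift this class to relative $K$-theory, and the integrand in the
relative Chern character is constant on each simplex of the lift. It remains to
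descend from the torus to the sphere. We do this over the cone of $A$, where
relative and algebraic $K$-theory have the same reduced part. These two steps
occupy Section \ref{lift}. Formula \eqref{eq:main} is then deduced in Section
\ref{calc}.

Several of the ideas have precedents. For $n=2$ the description of symbols by
commuting diagonal matrices is due to Milnor, \cite[\S 8]{Milnor}. For general
$n$, formulas of this kind for the Hurewicz image of a symbol can be found in
\cite[Section 3]{Mirzaii} and \cite[Section 2]{MirMok}. The cone is a standard
tool of topological $K$-theory. Our lift extends the paths $t\mapsto e^{-ta}$ of
\cite{Kaad} to higher simplices, and the final trace identity (Lemma
\ref{trace}) is Kaad's, with a slightly shortened proof. No lemma of \cite{Kaad}
is assumed. The results we quote are the basic properties of the objects
occurring in \eqref{eq:main}, and they are stated in the next section.

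\section{A preliminary on the Loday product and the multiplicative character}
Maps and homotopies of spaces are pointed. We write $\Sigma_{n-1}$ for the group
of permutations of $\{1,\ldots,n-1\}$.

\subsection{The Loday product}
Let $A$ be a commutative unital ring, put $Y_A=BGL(A)^+$, and let $Z$ be a finite
connected $CW$-complex. The following facts are from
\cite[Sections 1.2 and 2.1]{Loday}.

Block sum makes $Y_A$ a commutative $H$-group, so that $[Z,Y_A]$ is an abelian
group. A representation $\rho:\pi_1(Z)\to GL_k(A)$ has a class
$[\rho]\in[Z,Y_A]$. This class is invariant under conjugation, additive under
direct sums, and zero for trivial representations.

The Loday product on $K_*(A)=\pi_*(Y_A)$ is natural in $A$. It is given by
$x*y=\mu\circ(x\wedge y)$ for a certain map $\mu:Y_A\wedge Y_A\to Y_A$. The same
map and the diagonal of $Z$ give a biadditive and associative product
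$f\cdot g=\mu\circ(f\wedge g)\circ\Delta_Z$ on $[Z,Y_A]$. By the definition of
$\mu$, representations $\rho$ and $\rho'$ of ranks $k$ and $l$ satisfy
\[
[\rho]\cdot[\rho']=[\rho\otimes\rho']-l[\rho]-k[\rho'] .
\]
Adding trivial summands to $\rho$ or $\rho'$ changes neither side, so there is
no restriction on the ranks. For representations $\chi,\psi$ of rank one we get
\begin{equation}\label{eq:rankone}
[\chi\psi]=[\chi]+[\psi]+[\chi]\cdot[\psi].
\end{equation}

\subsection{The relative Chern character}
Let $A$ be a unital Banach algebra. We recall the constructions of
\cite{ConKar,Karoubi}, in the notation of \cite{Kaad}.

Let $\Delta^k=\{(t_1,\ldots,t_k)\mid t_i\ge0,\ \sum t_i\le1\}$, with vertices
$\mathbf 0,\ldots,\mathbf k$. The simplicial set $R(A)$ is the smooth singular
complex of $GL(A)$ modulo right multiplication by constant matrices. Each
$k$-simplex has a unique representative $\sigma:\Delta^k\to GL(A)$ with
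$\sigma(\mathbf 0)=1$. (Our proof reads the same if continuous simplices are
allowed, since those we construct are smooth.) Let $X_A=|R(A)|^+$ be the plus
construction with respect to the commutator subgroup of the fundamental group.
It is a connected space, and $K_k^\rel(A)=\pi_k(X_A)$.

The simplicial map
\[
\theta:R(A)\to BGL(A),\qquad
\sigma\mapsto\big(\sigma(\mathbf 0)\sigma(\mathbf 1)^{-1},\ldots,
\sigma(\mathbf{k-1})\sigma(\mathbf k)^{-1}\big)
\]
induces $\theta:X_A\to Y_A$. With $K_k^\ttop(A)=\pi_{k-1}(GL(A))$, there is for
each $k\ge1$ a natural exact sequence of abelian groups
\begin{equation}\label{eq:exact}
K_{k+1}^\ttop(A)\longrightarrow K_k^\rel(A)\stackrel{\theta}{\longrightarrow}
K_k(A)\longrightarrow K_k^\ttop(A).
\end{equation}

The relative Chern character, with values in continuous cyclic homology, is the
natural map
\[
\chrel=\Phi\circ h_n:K_n^\rel(A)\to HC_{n-1}(A).
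\]
Here $h_n:\pi_n(X_A)\to H_n(X_A)=H_n(R(A))$ is the Hurewicz map, and
$\Phi=\TR\circ\varepsilon\circ L$ is defined on chains by
\[
\begin{split}
L(\sigma)&=\int_{\Delta^n}\frac{\partial\sigma}{\partial t_1}\sigma^{-1}
\wlw\frac{\partial\sigma}{\partial t_n}\sigma^{-1}\,dt_1\ldots dt_n,\\
\varepsilon(x_0\wlw x_{n-1})&=\sum_{s\in\Sigma_{n-1}}\sgn(s)\,
x_0\otimes x_{s(1)}\olo x_{s(n-1)},\\
\TR(x_0\olo x_{n-1})&=\sum_{i_0,\ldots,i_{n-1}}
(x_0)_{i_0i_1}\otimes(x_1)_{i_1i_2}\olo(x_{n-1})_{i_{n-1}i_0}.
\end{split}
\]
As in \cite{Kaad}, the factor $(-1)^n/(n-1)!$ of \cite{ConKar} is left out.

\subsection{The multiplicative character}\label{character}
Let $(F,H)$ be an odd $2p$-summable Fredholm module over $A$. Thus $A$ acts on
$H$, the operator $F$ is a selfadjoint involution, and $[F,a]$ lies in the
Schatten ideal $\mathcal L^{2p}(H)$ for all $a\in A$. We call the module
\emph{continuous} if the action and the map
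$a\mapsto[F,a]\in\mathcal L^{2p}(H)$ are continuous. In that case the index
cocycle
\begin{equation}\label{eq:tau}
\tau(x_0\olo x_{2p-1})=\frac{(-1)^pc_p}{2^{2p}}
\Tr\big(F[F,x_0]\cdots[F,x_{2p-1}]\big)
\end{equation}
is a functional on $HC_{2p-1}(A)$. By \cite[Section 4.10]{ConKar}, the
composition $\tau\circ\chrel$ maps the kernel of $\theta$ into $(2\pi i)^p\zz$.
On the image of $\theta$ the multiplicative character is defined by
\begin{equation}\label{eq:defM}
M_F(\theta x)=\tau(\chrel x)\in\cc/(2\pi i)^p\zz,\qquad x\in K_{2p}^\rel(A).
\end{equation}

The sign in \eqref{eq:tau} needs a comment. Our $\tau$ is the cocycle
$T\circ(1+t)$ with which the calculation in Section 5.2 of the 2009 version of
\cite{Kaad} is carried out, and it is the one consistent with \eqref{eq:two}.
The display at the start of Section 5 of that version lacks the factor
$(-1)^p$. If this factor is removed from \eqref{eq:tau}, it must be removed from
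\eqref{eq:main} as well. Nothing else is affected.

\section{Loday products and diagonal representations}\label{torus}
In this section we represent a Loday product of units by commuting diagonal
matrices.

Fix $n\ge1$. Let $\TT^n=(S^1)^n$, let $\ee_0,\ldots,\ee_{n-1}$ be the standard
basis of $\pi_1(\TT^n)=\zz^n$, and let
\[
q:\TT^n\to S^1\wlw S^1=S^n
\]
be the quotient map, which has degree one. The rows and columns of our matrices
will be indexed by the set
\[
\Omega=\{m\in\{\pm1\}^n\mid m_0m_1\cdots m_{n-1}=1\},
\qquad N=|\Omega|=2^{n-1}.
\]
For a non-empty subset $S\subseteq\{0,\ldots,n-1\}$ we have
\begin{equation}\label{eq:signs}
\sum_{m\in\Omega}\ \prod_{j\in S}m_j=
\begin{cases}N&\text{if }S=\{0,\ldots,n-1\},\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, in the second case we can choose $i\in S$ and $j\notin S$. Changing the
signs of both $m_i$ and $m_j$ permutes $\Omega$ and negates each summand.

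\begin{prop}\label{diagrep}
Let $u_0,\ldots,u_{n-1}$ be units of a commutative ring $A$, and define
$\rho:\zz^n\to GL_N(A)$ by $\rho(\ee_j)=\diag(u_j^{m_j})_{m\in\Omega}$. Then
\[
[\rho]=\big([u_0^N]*[u_1]*\ldots*[u_{n-1}]\big)\circ q
\qquad\text{in }[\TT^n,Y_A].
\]
\end{prop}
\begin{proof}
Let $y_j\in[\TT^n,Y_A]$ be the pullback of $[u_j]\in\pi_1(Y_A)$ along the $j$th
projection. The character $\chi_j:v\mapsto u_j^{v_j}$ of $\zz^n$ has class $y_j$,
and $\chi_j^{-1}$ has class $-y_j$, since $[u_j^{-1}]=-[u_j]$ in $K_1(A)$.
Repeated use of \eqref{eq:rankone} gives
\[
[\chi_0^{m_0}\cdots\chi_{n-1}^{m_{n-1}}]
=\sum_{S\ne\emptyset}\Big(\prod_{j\in S}m_j\Big)y_S ,
\]
where $y_S$ is the product of the $y_j$ with $j\in S$, in increasing order. The
representation $\rho$ is the direct sum of these characters over $m\in\Omega$.
Hence $[\rho]=N\,y_0\cdots y_{n-1}$ by \eqref{eq:signs}. By the definitions of
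the two products,
$y_0\cdots y_{n-1}=([u_0]*\ldots*[u_{n-1}])\circ q$. Finally $N[u_0]=[u_0^N]$.
\end{proof}

\section{A lift of the Loday product to relative $K$-theory}\label{lift}

\subsection{The relative Chern character of a torus}
We first lift a representation of $\zz^n$ with commuting logarithms to the space
$X_A$. We identify $\TT^n$, up to homotopy, with the realization of the nerve
$B\zz^n$.

\begin{lemma}\label{explift}
Let $A$ be a unital Banach algebra, let $D_0,\ldots,D_{n-1}\in M_N(A)$ commute,
and define $\rho:\zz^n\to GL_N(A)$ by $\rho(\ee_j)=e^{D_j}$. There is a map
$f:\TT^n\to X_A$ such that $\theta f$ represents $[\rho]$ and
\[
\Phi(f_*[\TT^n])=(-1)^n(\TR\circ\varepsilon)(D_0\wlw D_{n-1}).
\]
If a continuous unital homomorphism $\eta:A\to\cc$ sends all $D_j$ to zero, then
$\eta f:\TT^n\to X_\cc$ is nullhomotopic.
\end{lemma}
\begin{proof}
Let $D:\zz^n\to M_N(A)$ be the additive map with $D(\ee_j)=D_j$. For a simplex
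$(v_1,\ldots,v_k)$ of $B\zz^n$ put $w_i=v_1+\ldots+v_i$ and $w_0=0$, and define
\[
\lambda(v_1,\ldots,v_k):\Delta^k\to GL_N(A),\qquad
t\mapsto\exp\Big(-\sum_{i=1}^k t_iD(w_i)\Big).
\]
The exponent is the affine function with value $-D(w_i)$ at the $i$th vertex.
The faces and degeneracies of $B\zz^n$ omit or repeat one of the $w_i$, and
$d_0$ then translates the remaining ones by $-w_1$. Since the $D_j$ commute, such
a translation multiplies the exponential by a constant matrix. Thus
$\lambda:B\zz^n\to R(A)$ is a simplicial map, and we let $f$ be the induced map.
Evaluation at the vertices gives
$\theta\lambda(v_1,\ldots,v_k)=(\rho(v_1),\ldots,\rho(v_k))$, so $\theta f$
represents $[\rho]$. If $\eta(D_j)=0$ for all $j$, then $\eta\lambda$ is constant.

For $\sigma=\lambda(v_1,\ldots,v_n)$ we have
$\frac{\partial\sigma}{\partial t_i}\sigma^{-1}=-D(w_i)$. As $\Delta^n$ has
volume $1/n!$, it follows that
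\[
L(\sigma)=\frac{(-1)^n}{n!}D(w_1)\wlw D(w_n)
=\frac{(-1)^n}{n!}D(v_1)\wlw D(v_n).
\]
The fundamental class $[\TT^n]$ is the shuffle product of the $1$-cycles
$(\ee_j)$. It is thus represented by
$\sum_s\sgn(s)(\ee_{s(0)},\ldots,\ee_{s(n-1)})$, where $s$ runs through all
permutations of $\{0,\ldots,n-1\}$. The $n!$ terms contribute equally, so
$L\lambda$ sends this cycle to $(-1)^nD_0\wlw D_{n-1}$.
\end{proof}

\subsection{The relative $K$-theory of a cone}
Let $A$ be a commutative unital Banach algebra. Its unitized cone
\[
C=\{z:[0,1]\to A\text{ continuous}\mid z(0)\in\cc1\}
\]
is a commutative unital Banach algebra in the supremum norm. Let $\eta:C\to\cc$
be evaluation at $0$ and let $\iota:\cc\to C$ be the inclusion of the constants.
We write $\widetilde K_k(C)$, $\widetilde K_k^\rel(C)$ and
$\widetilde K_k^\ttop(C)$ for the kernels of $\eta_*$.

\begin{lemma}\label{cone}
\begin{enumerate}
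\item The map $\theta:\widetilde K_k^\rel(C)\to\widetilde K_k(C)$ is an
isomorphism for all $k\ge1$.
\item Let $f,g:Z\to X_C$ be maps from a $CW$-complex. If $\theta f\simeq\theta g$
and $\eta f\simeq\eta g$, then $f\simeq g$.
\end{enumerate}
\end{lemma}
\begin{proof}
The homomorphisms $z\mapsto z(r\,\cdot\,)$, $r\in[0,1]$, give a deformation
retraction of each $GL_l(C)$ onto $GL_l(\cc)$. Hence
$\widetilde K_k^\ttop(C)=0$. Since $\eta\iota=\mathrm{id}$, the sequence
\eqref{eq:exact} for $C$ is the direct sum of the sequence for $\cc$ and the
sequence of kernels. The latter is therefore exact, which proves (1).

For (2), use the addition of $Y_C$ to define
\[
\Psi:X_C\times Y_\cc\to Y_C\times X_\cc,\qquad
(x,y)\mapsto(\theta x+\iota y,\ \eta x).
\]
On $\pi_k$ this is the map
\[
\begin{split}
\widetilde K_k^\rel(C)\oplus K_k^\rel(\cc)\oplus K_k(\cc)
&\to\widetilde K_k(C)\oplus K_k(\cc)\oplus K_k^\rel(\cc),\\
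(\tilde x,\ x_0,\ y)&\mapsto(\theta\tilde x,\ \theta x_0+y,\ x_0),
\end{split}
\]
which is bijective by (1). The spaces are connected, so $\Psi$ is a weak
equivalence and induces a bijection on $[Z,\,\cdot\,]$. The assumption says that
$\Psi\circ(f,\mathrm{const})\simeq\Psi\circ(g,\mathrm{const})$. Hence
$f\simeq g$.
\end{proof}

\subsection{The relative Chern character of a product of exponentials}
We can now combine the preceding results. The degree $n$ is arbitrary.

\begin{prop}\label{chern}
Let $A$ be a commutative unital Banach algebra and let $b_0,\ldots,b_{n-1}\in A$.
There is an element $x\in K_n^\rel(A)$ with
$\theta x=[e^{b_0}]*\ldots*[e^{b_{n-1}}]$ and
\[
\chrel(x)=(-1)^n\sum_{s\in\Sigma_{n-1}}\sgn(s)\,b_0\otimes b_{s(1)}\olo b_{s(n-1)}.
\]
\end{prop}
\begin{proof}
Define $z_j\in C$ by $z_j(t)=tb_j$. Evaluation at $1$ is a continuous unital
homomorphism $C\to A$ sending $z_j$ to $b_j$. By naturality it is enough to
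prove the theorem for $z_0,\ldots,z_{n-1}\in C$.

Since $\eta(z_j)=0$, the product $\xi=[e^{z_0}]*\ldots*[e^{z_{n-1}}]$ lies in
$\widetilde K_n(C)$. By Lemma \ref{cone}(1) it equals $\theta x$ for some
$x\in\widetilde K_n^\rel(C)$, which we view as a map $S^n\to X_C$.

Let $f:\TT^n\to X_C$ be the map which Lemma \ref{explift} associates to
\[
D_0=\diag(m_0z_0/N)_{m\in\Omega},\qquad
D_j=\diag(m_jz_j)_{m\in\Omega}\quad(1\le j\le n-1).
\]
Theorem \ref{diagrep}, with $u_0=e^{z_0/N}$ and $u_j=e^{z_j}$ for $j\ge1$, shows
that
\[
\theta f\simeq\xi\circ q\simeq\theta\circ x\circ q .
\]
Moreover $\eta f$ and $\eta\circ x\circ q$ are both nullhomotopic. By Lemma
\ref{cone}(2) we have $f\simeq x\circ q$. As $q$ has degree one, this gives
$h_n(x)=f_*[\TT^n]$, and so
\[
\chrel(x)=(-1)^n\sum_{s\in\Sigma_{n-1}}\sgn(s)
\TR(D_0\otimes D_{s(1)}\olo D_{s(n-1)}).
\]
The matrices are diagonal, so the generalized trace on the right is
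\[
\frac1N\sum_{m\in\Omega}m_0\cdots m_{n-1}\;z_0\otimes z_{s(1)}\olo z_{s(n-1)}
=z_0\otimes z_{s(1)}\olo z_{s(n-1)} .\qedhere
\]
\end{proof}

\section{An evaluation of the multiplicative character}\label{calc}
Throughout this section $A$ is a commutative unital Banach algebra and $(F,H)$
is a continuous odd $2p$-summable Fredholm module over $A$. Two elementary
lemmas separate Theorem \ref{chern} from formula \eqref{eq:main}.

\subsection{Exponentials of matrices}
The first lemma replaces matrices by elements of $A$.

\begin{lemma}\label{scalar}
For each $a\in M_\infty(A)$ we have $[e^a]=[e^{\TR(a)}]$ in $K_1(A)$.
\end{lemma}
\begin{proof}
Let $a\in M_l(A)$. A matrix $g\in M_l(A)$ close enough to the identity can be
made diagonal by elementary row operations, because the pivots remain close to
$1$. By Whitehead's lemma a diagonal matrix has the same class as the product of
its diagonal entries, so $[g]=[\det g]$. Taking $g=e^{a/r}$ for a large integer
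$r$ and multiplying by $r$, we get $[e^a]=[\det e^a]$. Finally,
$t\mapsto\det e^{ta}$ is a smooth one-parameter group of units with derivative
$\TR(a)$ at $0$. Hence $\det e^a=e^{\TR(a)}$.
\end{proof}

\subsection{The index cocycle on antisymmetric cycles}
The second lemma produces the commutators.

\begin{lemma}\label{trace}
For all $b_0,\ldots,b_{2p-1}\in A$ we have
\[
\begin{split}
&\sum_{s\in\Sigma_{2p-1}}\sgn(s)\,\tau(b_0\otimes b_{s(1)}\olo b_{s(2p-1)})\\
&\quad=(-1)^pc_p\sum_{s\in SE_{2p-1}}\sgn(s)
\Tr\big([Pb_0P,Pb_{s(1)}P]\cdots[Pb_{s(2p-2)}P,Pb_{s(2p-1)}P]\big).
\end{split}
\]
\end{lemma}
\begin{proof}
Put $Q=1-P$ and $\kappa(x,y)=PxQyP\in\mathcal L^p(H)$, and let
\[
U(x_0,\ldots,x_{2p-1})
=\Tr\big(\kappa(x_0,x_1)\cdots\kappa(x_{2p-2},x_{2p-1})\big).
\]
From $[F,x]=2(PxQ-QxP)$ we get $[F,x][F,y]=-4(PxQyP+QxPyQ)$. Inserting this and
$F=P-Q$ into \eqref{eq:tau}, and using cyclicity of the trace on the
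$Q$-component, we find
\[
\tau(x_0\olo x_{2p-1})
=c_p\big(U(x_0,x_1,\ldots,x_{2p-1})-U(x_{2p-1},x_0,x_1,\ldots,x_{2p-2})\big).
\]
Now antisymmetrize in $x_1,\ldots,x_{2p-1}$. A cyclic permutation of these
$2p-1$ variables is even, so the second term may be replaced by
$U(x_1,x_0,x_2,\ldots,x_{2p-1})$. The left hand side of the lemma is therefore
\[
c_p\sum_{s\in\Sigma_{2p-1}}\sgn(s)\Tr\Big(
\big(\kappa(b_0,b_{s(1)})-\kappa(b_{s(1)},b_0)\big)
\prod_{i=1}^{p-1}\kappa(b_{s(2i)},b_{s(2i+1)})\Big),
\]
with the factors in increasing order of $i$. Each permutation arises from a
unique element of $SE_{2p-1}$ by interchanging $s(2i)$ and $s(2i+1)$ for some set
of indices $i$. Collecting these terms turns the sum into one over $SE_{2p-1}$ in
which all $p$ factors have the form $\kappa(x,y)-\kappa(y,x)$. Since $xy=yx$, such
a factor equals $-[PxP,PyP]$.
\end{proof}

\subsection{The formula for higher Loday symbols}
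We arrive at the main theorem of \cite{Kaad}.

\begin{prop}\label{main}
Let $a_0,\ldots,a_{2p-1}\in M_\infty(A)$ and put $b_j=\TR(a_j)$. In
$\cc/(2\pi i)^p\zz$ we have
\[
\begin{split}
& M_F([e^{a_0}]*\ldots*[e^{a_{2p-1}}]) \\
& \quad = (-1)^p c_p \sum_{s\in SE_{2p-1}} \sgn(s)
\Tr\big([Pb_0P,Pb_{s(1)}P]\cdots[Pb_{s(2p-2)}P,Pb_{s(2p-1)}P]\big).
\end{split}
\]
\end{prop}
\begin{proof}
By Lemma \ref{scalar} the Loday product equals
$[e^{b_0}]*\ldots*[e^{b_{2p-1}}]$. Let $x\in K_{2p}^\rel(A)$ be its lift from
Theorem \ref{chern}. By \eqref{eq:defM} the multiplicative character of the
product is the class of
\[
\tau(\chrel x)=\sum_{s\in\Sigma_{2p-1}}\sgn(s)\,
\tau(b_0\otimes b_{s(1)}\olo b_{s(2p-1)}),
\]
and this number is evaluated in Lemma \ref{trace}.
\end{proof}

\begin{corollary}
Let $g_0,\ldots,g_{2p-1}$ lie in the identity component of $GL(A)$, and write
each of them as a finite product of exponentials, $g_j=\prod_ke^{a_{jk}}$. Then
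$M_F([g_0]*\ldots*[g_{2p-1}])$ is given by the right hand side of
\eqref{eq:main} with $b_j=\sum_k\TR(a_{jk})$.
\end{corollary}
\begin{proof}
Lemma \ref{scalar} gives $[g_j]=[e^{b_j}]$, so Theorem \ref{main} applies.
\end{proof}

\end{document}
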